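# Many-Body Rate Limit on Photoassociation for Arbitrary Pulses and Beyond Mean-Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rate limits on photoassociation of a Bose-Einstein condensate that hold for every laser pulse, in the thermodynamic limit and to all orders in the density. The full many-body Schrödinger equation yields a bound on condensate loss in terms of only the masses, the interaction range, and the density $\rho$ and kinetic energy of the collision partners. For a minority atom in an ideal condensate, the fastest possible rate at zero range lies between $0.67\,\omega$ and $14.4\,\omega$ for any mass ratio, where $\omega=\hbar\rho^{2/3}/2m_r$. A limit of order $\omega$ also holds for a condensate reacting with pinned atoms, at any ratio of densities. For two mobile condensates of equal density, we prove that the zero-range mean-field equations never allow a rate above $38\,\omega$.

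*Introduction.*—Photoassociation makes cold molecules directly from condensed atoms. The products are often short-lived, so it matters how quickly this can be done. Two-body theory bounds the rate constant by the unitary value $K_u\sim\hbar\Lambda_D/m_r$, where $\Lambda_D$ is the de Broglie wavelength and $m_r$ the reduced mass [1]. At zero temperature this value grows with the size of the cloud. Javanainen and Mackie [2] found that dissociation into noncondensate pairs intervenes earlier, at a rate of order $\hbar\rho^{2/3}/m_r$. Mackie and Phou [3] added spontaneous decay and optimized the detuning of a square pulse. Their numerical rate saturates near $9\omega_\rho$, where $\omega_\rho=\hbar\rho_{\rm tot}^{2/3}/2m_r$ is built on the total density.

Saturation has been observed in a condensate [4], and the $\rho^{2/3}$ scale appears in experiments on unitary gases [5] and Bose polarons [6]. Its status as a limit is less clear. Gasenzer [7] found that the estimate of Ref. [2] can be exceeded at high intensity. Naidon, Tiesinga and Julienne [8] traced the effect to a two-body transient, with $K\propto\sqrt t$ after the laser is switched on. Qi, Shi and Zhai [9] bounded the initial growth of the energy under a time-dependent scattering length. These treatments keep only pair correlations, whereas higher correlations become significant just when the condensate is depleted [8]. An exact solution exists for an infinitely heavy impurity quenched to a fixed scattering length in an ideal gas [10]. We know of no earlier bound that covers both arbitrary pulses and the untruncated dynamics.

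Here we prove such a bound, and show that its $\rho^{2/3}$ scaling is optimal for a minority atom. We also turn the numerical saturation of Ref. [3] into an inequality, valid within that model at zero range for all pulses. The method is to follow a Jastrow state [11] on which the reaction has no effect. That states unaffected by a control give speed limits independent of its strength is known in quantum control [12]. What is needed here is an estimate that is uniform in the number of atoms.

*Model.*—Tag one condensate atom, with mass $M$ and position $\mathbf x$. It can react with $N$ partner atoms, with mass $m$ and positions $\mathbf x_j$, in a periodic cube of volume $V$. Throughout, $\rho=N/V$ is the partner density, and results refer to $V\to\infty$ at fixed $\rho$. In a homonuclear gas, every other atom is a partner. We set $\hbar=2m_r=1$, so that $\omega=\rho^{2/3}$, and write

$$c=m_r/M,\qquad \lambda=\sqrt{1+2c^2}\le\sqrt3 .$$

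The rest of the system consists of the partners, the other atoms of the tagged species, their internal states, and any reservoirs. Without the tagged atom it evolves under

$$H'(t)=-(1-c)\sum_j\nabla_j^2+U(t).$$

We require only that $U$ commute with the partner positions. Coupled-channel potentials, laser couplings and photon recoil all do so when a molecule is treated as two nuclei. Let $H_0=-c\nabla_x^2+H'$.

Call a state *dark* if the tagged atom is in its unreacted internal state and the wave function vanishes whenever a partner is within $r_0$ of it. Our assumption on the full self-adjoint Hamiltonian is

$$H(t)\Phi=H_0(t)\Phi\quad\text{for every dark }\Phi. \tag{1}$$

Within the range $r_0$ the dynamics is arbitrary. It may involve any number of lasers and molecular levels, many-body forces, and spontaneous decay into the reservoirs. Equation (1) neglects light scattering by isolated atoms and interaction tails beyond $r_0$. To avoid questions of domain, we take the interactions bounded and piecewise continuous in time. Their size never enters, so the bounds pass to limits such as Markovian decay.

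The initial state is $\Psi(0)=V^{-1/2}\chi(0)$, where $\chi(0)$ is any state of the rest (mixed states are purified). We compare the true state $\Psi(t)$ with $\Psi_0(t)=V^{-1/2}\chi(t)$, where $\chi$ evolves under $H'$. Let $P(t)$ be the probability that the tagged atom is unreacted and has zero momentum. By exchange symmetry, $P$ is the condensate fraction of its species. It obeys

$$P\ge|\langle\Psi_0|\Psi\rangle|^2,\qquad 1-P\le\|\Psi-\Psi_0\|^2 .$$

As in Ref. [3], the rate is $R=1/\tau$, where $\tau$ is the first time at which $P=1/e$. The only property of $\chi$ that we need is

$$E(t)=\frac{(1-c)^2}{N}\sum_j\|\nabla_j\chi(t)\|^2=\tfrac12m_r\langle v^2\rangle , \tag{2}$$

where $v$ is the velocity of a partner. Its average over $[0,t]$ is denoted $\bar E$.

To build a dark state, fix $\kappa>0$ and put $u=\kappa r_0$ and $s=r-r_0$. Define $\eta(r)=1$ for $r\le r_0$, and

$$\eta(r)=e^{-\kappa s}\,(1+us/r)\qquad(r>r_0).$$

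This function is continuously differentiable. For $r>r_0$,

$$\frac{\eta'}{\eta}=-\kappa\Big[1-\frac{r_0^2}{r(r+us)}\Big],\qquad 
\nabla^2\eta=\frac{\kappa e^{-\kappa s}}{r}\big[(1+u)\kappa s-2-u\big].$$

Hence $0<\eta\le1$ and $|\nabla\eta|\le\kappa\eta$. Direct integration, using $\eta\ge e^{-\kappa s}$ in the second line, gives

$$\begin{aligned}
\int\eta&=\frac{8\pi}{\kappa^3}\Big(1+2u+u^2+\frac{u^3}{6}\Big)\le\frac{8\pi}{\kappa^3}(1+u)^3,\\
\int\frac{(\nabla^2\eta)^2}{\eta}&\le4\pi\kappa\big[(1+u)^2+1\big]\le8\pi\kappa(1+u)^3 .
\end{aligned}\tag{3}$$

In the box, we ramp $\eta'/\eta$ linearly to zero over the last $1/\kappa$ before $r$ reaches half the side, and hold $\eta$ constant beyond. This preserves $|\nabla\eta|\le\kappa\eta$ and changes the integrals by amounts exponentially small in the box size.

With $\eta_j=\eta(|\mathbf x-\mathbf x_j|)$ and $F=\prod_j(1-\eta_j)$, the state $\Phi=F\Psi_0$ is dark. Since $(1-F)^2\le\sum_j\eta_j$, integration over $\mathbf x$ gives

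$$\|\Phi-\Psi_0\|^2\le\rho\int\eta . \tag{4}$$

By Eq. (1), the amount by which $\Phi$ fails to solve the full Schrödinger equation is a commutator with the kinetic energy alone:

$$(H-i\partial_t)\Phi=V^{-1/2}\Big[\sum_jF_jw_j-c\sum_{i\ne j}F_{ij}\,\nabla\eta_i\!\cdot\!\nabla\eta_j\,\chi\Big], \tag{5}$$

$$w_j=(\nabla^2\eta_j)\chi-2(1-c)\nabla\eta_j\!\cdot\!\nabla_j\chi .$$

Here $F_j$ and $F_{ij}$ are $F$ with the indicated factors omitted, and derivatives of $\eta_j$ are taken with respect to $\mathbf x$.

The square of Eq. (5) involves correlations of up to four partners, about which we know nothing. They can be eliminated as follows. At fixed positions, regard the $\eta_j$ as success probabilities of independent trials. Then

$$p_1=\sum_j\eta_jF_j,\qquad p_2=\sum_{i<j}\eta_i\eta_jF_{ij}$$

are the probabilities of exactly one and exactly two successes. Consequently $p_1+p_2\le1$ and $2p_2\le\sum_j\eta_j$.

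Let $|\cdot|$ denote the norm over all variables other than $\mathbf x$ and the $\mathbf x_j$. By the Cauchy-Schwarz inequality, the first sum in Eq. (5) is at most $\sqrt{p_1}\,(\sum_j|w_j|^2/\eta_j)^{1/2}$. The second term is at most $2c\kappa^2p_2|\chi|$. Applying Cauchy-Schwarz once more, with the weights $\sqrt{p_1}$ and $\sqrt{p_2}$, bounds the squared bracket by

$$\sum_j\Big[\frac{|w_j|^2}{\eta_j}+2c^2\kappa^4\eta_j|\chi|^2\Big].$$

Each term now contains a single $\eta_j$. Integrate first over $\mathbf x$, on which $\chi$ does not depend. The cross term in $|w_j|^2$ vanishes by parity, and the angular average of the gradient term gives a factor $1/3$. With Eq. (3), the norm $D$ of Eq. (5) satisfies

$$D^2\le8\pi\rho(1+u)^3\Big[\lambda^2\kappa+\frac{4E(t)}{3\kappa}\Big]. \tag{6}$$

Duhamel's formula gives $\|\Psi(t)-\Phi(t)\|\le\|\Psi(0)-\Phi(0)\|+\int_0^tD\,dt'$. Using Eq. (4) at both ends of the interval,

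$$\sqrt{1-P}\le\sqrt{8\pi\rho(1+u)^3}\,\Big[2\kappa^{-3/2}+t\Big(\lambda^2\kappa+\frac{4\bar E}{3\kappa}\Big)^{1/2}\Big].$$

Choose $\kappa^2=\kappa_0^2(1+\sigma)$, with $\kappa_0^2=6/(\lambda t)$ and $\sigma=2\bar Et/(9\lambda)$. The square bracket becomes

$$\kappa_0^{-3/2}\Big[2(1+\sigma)^{-3/4}+6\frac{(1+2\sigma)^{1/2}}{(1+\sigma)^{1/4}}\Big]\le8\kappa_0^{-3/2}(1+4\sigma)^{1/4}.$$

Since $4\sigma\le\bar Et$ and $512\pi/6^{3/2}<110$, we obtain the main inequality,

$$\boxed{\,1-P(t)\le110\,(1+\kappa r_0)^3\,(\lambda\omega t)^{3/2}\,(1+\bar Et)^{1/2}\,},\qquad \kappa^2=\frac{6}{\lambda t}+\frac{4\bar E}{3\lambda^2}. \tag{7}$$

The constant improves for a single minority atom in an ideal condensate, where $\chi$ is uniform and the partners are otherwise free. Normalize $\Phi$. Under the weight $F^2$ the relative coordinates are independent, so as $V\to\infty$

$$\cos\theta_0\equiv\langle\Psi_0|\Phi\rangle=\frac{[\int(1-\eta)]^N}{[V\int(1-\eta)^2]^{N/2}}\to e^{-y/2},\qquad y=\rho\|\eta\|^2 .$$

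Because $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$, we have $\theta_0\le\sqrt y$.

Dividing Eq. (5) by $\Phi$ gives a sum of one-partner and two-partner terms. Distinct terms are uncorrelated, by independence and parity. Their variances add up to the energy variance of $\Phi$,

$$(\Delta H)^2=\rho\|\nabla^2\eta\|^2+\tfrac23c^2\rho^2\|\nabla\eta\|^4 .$$

The vector $(H-\langle H\rangle)\Phi$ has norm $\Delta H$ and is orthogonal to $\Phi$. As in the argument of Mandelstam and Tamm [13], the angle $\arccos|\langle\Phi|\Psi\rangle|$ therefore changes at a rate of at most $\Delta H$. The triangle inequality for angles gives

$$\arccos|\langle\Psi_0|\Psi\rangle|\le2\sqrt y+t\,\Delta H.$$

Up to factors $1+O(\kappa r_0)$, the norms are those of $e^{-\kappa r}$:

$$\|\eta\|^2=\pi/\kappa^3,\qquad\|\nabla\eta\|^2=\pi/\kappa,\qquad\|\nabla^2\eta\|^2=5\pi\kappa . \tag{8}$$

Thus $(\Delta H)^2\le5\kappa^4y\,(1+2y/15)$ at zero range. The choice $\kappa^2t=6/\sqrt5$ yields

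$$\arccos\sqrt P\le\arccos|\langle\Psi_0|\Psi\rangle|\le8\sqrt y\,\Big(1+\frac{y}{20}\Big),\qquad y\le0.715\,(\omega t)^{3/2}. \tag{9}$$

For a converse in the same setting, couple the tagged atom and a partner to a stable molecule, with detuning $\delta$ and matrix element $gf_{\mathbf k}/\sqrt V$ at relative momentum $\mathbf k$. Here $f_{\mathbf k}$ is the Fourier transform of a nonnegative, normalized radial function supported in $r\le r_0$. Then $|f_{\mathbf k}|\le f_0=1$, and Eq. (1) holds.

Let $|0\rangle$ be the initial state and $|b\rangle$ the state with one molecule at rest. Let $|\mathbf k\rangle$ have one partner at $\mathbf k\ne0$ and the tagged atom at $-\mathbf k$. In each case the remaining partners are condensed. With $G=g\sqrt\rho$, we dress the molecule by one excitation, as is customary for polarons [14]:

$$|\xi\rangle=-\frac{g}{\sqrt V}\sum_{\mathbf k\neq0}\frac{f_{\mathbf k}\,|\mathbf k\rangle}{k^2+G},\qquad
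\delta=\frac{g^2}{V}\sum_{\mathbf k\neq0}\frac{f_{\mathbf k}^2}{k^2+G}.$$

The full Hamiltonian then acts as

$$H|0\rangle=G|b\rangle,\qquad H(|b\rangle+|\xi\rangle)=G\,(|0\rangle-|\xi\rangle+|\xi'\rangle).$$

The vector $|\xi'\rangle$ arises when the recoiling tagged atom associates with another condensate atom. This process maps the $|\mathbf k\rangle$ to orthonormal molecular states, with amplitudes at most $G$. Hence $\xi'\perp\xi$ and

$$\|\xi'\|^2\le\|\xi\|^2\le\frac{g^2}{8\pi\sqrt G}.$$

The trial state $\cos(Gt)|0\rangle-i\sin(Gt)(|b\rangle+|\xi\rangle)$ leaves the residual

$$-Ge^{-iGt}|\xi\rangle-iG\sin(Gt)|\xi'\rangle ,$$

whose norm is at most $G\|\xi\|\sqrt{1+\sin^2Gt}$. At $T=\pi/(2G)$ the accumulated error is at most $(\pi/2)\sqrt{3/2}\,\|\xi\|$. The molecular probability in the exact state therefore satisfies

$$1-P_{\rm mol}(T)\le\Big(1+\frac\pi2\sqrt{\frac32}\Big)^2\|\xi\|^2\le0.67\,(\omega T)^{-3/2}, \tag{10}$$

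uniformly in $r_0$ and the mass ratio.

Lastly, consider the mean-field model of Ref. [3] for two condensates, each of density $\rho$. We normalize the amplitudes to densities, writing $\psi$ for either atomic condensate, $\beta$ for the molecules, and $A_{\mathbf k}$ for dissociated pairs. With $S=g\beta$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, the equations are

$$\begin{aligned}
i\dot\psi&=S\psi^*,\qquad i\dot A_{\mathbf k}=k^2A_{\mathbf k}+f_{\mathbf k}S,\\
i\dot\beta&=(\delta-i\Gamma/2)\beta+g^*\Big(\psi^2+\int_{\mathbf k}f_{\mathbf k}A_{\mathbf k}\Big).
\end{aligned}\tag{11}$$

The coefficients $g$, $\delta$ and $\Gamma\ge0$ may depend arbitrarily on time. Initially $\psi=\sqrt\rho$ and $\beta=A=0$, and now $P=|\psi|^2/\rho$. The sum $|\psi|^2+|\beta|^2+\int_{\mathbf k}|A_{\mathbf k}|^2$ cannot increase, so

$$\int_{\mathbf k}|A_{\mathbf k}|^2\le\rho(1-P). \tag{12}$$

We take the zero-range limit $f_{\mathbf k}\to1$, with the divergent lightshift absorbed in $\delta$. The proof uses only the first line of Eq. (11), the inequality (12), and the local boundedness of $S$.

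Put $X=-i\int_0^tS\,dt'$. Then $\dot X=\dot A_{\mathbf k}+ik^2A_{\mathbf k}$ for every $\mathbf k$. Integrate this identity over time, and average it over $\mathbf k$ with the Fourier transform of $\eta=e^{-\kappa r}$, whose integral is one. On an interval where $P\ge P_*$, Cauchy-Schwarz gives

$$|X(t+d)-X(t)|\le\sqrt{\rho(1-P_*)}\,\big(2\|\eta\|+d\,\|\nabla^2\eta\|\big).$$

Choosing $\kappa^2d=6/\sqrt5$ in Eq. (8) shows that

$$[X]^2\le45.75\,\rho(1-P_*), \tag{13}$$

where $[X]$ is the supremum of $|X(t+d)-X(t)|/d^{3/4}$ on the interval.

The atomic amplitude never vanishes, since $|\dot\psi|=|S||\psi|$. We may thus write $\psi=\sqrt\rho\,e^Z$ with $Z=\frac12\ln P+i\phi$, so that $dZ=e^{-2i\phi}dX$ and $[Z]$ is finite.

We estimate this integral by Young's method [15]. On a subinterval of length $d$, going from $2^n$ to $2^{n+1}$ equal steps changes the left Riemann sum by at most $2^{n+1}[Z][X](d/2^{n+1})^{3/2}$. Summing over $n\ge0$,

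$$|Z(t+d)-Z(t)|\le[X]\,d^{3/4}+(1+\sqrt2)[Z][X]\,d^{3/2}.$$

For an interval of length $T$, set $z=[X]T^{3/4}$ and $\zeta=[Z]T^{3/4}$. The last inequality implies

$$z\ge\frac{\zeta}{1+(1+\sqrt2)\zeta}.$$

Let $t_j$ be the first time at which $P=e^{-j/5}$. On $[t_{j-1},t_j]$ we have $P\ge e^{-j/5}$ and $\zeta\ge1/10$, whence $z\ge0.08055$. Equation (13) then gives

$$\omega\,(t_j-t_{j-1})\ge0.00271\,(1-e^{-j/5})^{-2/3}. \tag{14}$$

*Results.*—We now restore $\hbar$. Setting $P=1/e$ in Eq. (7) gives the exact relation

$$R\le31.2\,\lambda\,(1+\kappa r_0)^2\,\omega\,\Big(1+\frac{\bar E}{\hbar R}\Big)^{1/3}, \tag{15}$$

with $\kappa$ and $\bar E$ evaluated at $t=\tau$. The laser enters only through the motion of the partners. As long as $\kappa r_0\lesssim1$, raising the rate far above $\omega$ requires a kinetic energy that grows as the fourth power of the rate, $\bar E\gtrsim\hbar R^4/\omega^3$. Equation (15) becomes a closed limit of order $\omega$ in three situations.

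First, let the partners be pinned or infinitely heavy. Then $\bar E=0$ at any density of the light condensate and for any arrangement of the partners. Solving Eq. (15) for $R$ gives

$$R\le\frac{31.2\,\lambda\,\omega}{(1-13.7\,\rho^{1/3}r_0)^2},\qquad\rho^{1/3}r_0<1/13.7 . \tag{16}$$

Second, let a single minority atom react in an interacting medium. The laser does not act on the medium alone, so $E$ takes its unperturbed value. In the ground state of a dilute repulsive Bose gas with scattering length $a$, the energy per atom is at most $2\pi\hbar^2a\rho/m$ to leading order [16]. Thus $E\lesssim4\pi\rho^{1/3}a\,\hbar\omega$, which changes Eq. (16) only slightly. For degenerate thermal Bose gases and for Fermi seas, $E$ is at most of order $\hbar\omega$, and again $R=O(\omega)$.

Third, let the minority species have a finite density $\rho_1$, and suppose that the process deposits a kinetic energy of at most $W$ per minority atom. Then $\bar E\le E(0)+(m_r/m)(\rho_1/\rho)W$. A limit of order $\omega$ persists as long as this quantity is $O(\hbar\omega)$.

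For a minority atom in an ideal condensate, the bounds are two-sided. Let $R_{\max}$ be the supremum of $R$ over all Hamiltonians obeying Eq. (1). Equation (9) requires $y>0.01318$ before $P$ can reach $1/e$, while the pulse of Eq. (10) gets there by $\omega T=1.492$. For every mass ratio, therefore,

$$\boxed{\,0.67\,\omega\le R_{\max}\le14.4\,\omega\,[1+O(\rho^{1/3}r_0)]\,}. \tag{17}$$

This establishes $K=R/\rho\propto\rho^{-1/3}$ as the optimal scaling of the exact dynamics, including Efimov and all higher correlations.

As an example, take $^7$Li in an ideal $^{23}$Na condensate with $\rho=10^{12}\,{\rm cm}^{-3}$, for which $\omega=5.9\times10^3\,{\rm s}^{-1}$. The molecular size $133\,a_0$ used in Ref. [3] gives $\kappa r_0\approx0.04$, so range corrections are small. No pulse can then achieve $\tau$ below about $12\,\mu$s, or $K$ above about $9\times10^{-8}\,{\rm cm^3/s}$.

Equation (9) also bounds the Ramsey contrast $|\langle\Psi_0|\Psi\rangle|$ of a Bose polaron. In terms of $t_n=4m_r/[\hbar(6\pi^2\rho)^{2/3}]$, no zero-range interaction can reduce the contrast to $1/e$ before $0.75\,t_n$. The exact infinite-mass solution at unitarity takes $2.1\,t_n$ [10], and the measured time is about $2t_n$ [6]. The bound is thus within a factor of three of a realized process.

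For the equal-density model of Ref. [3], summing Eq. (14) over $j=1,\dots,5$ gives $\omega\tau\ge0.0264$. Every later step also takes at least $0.00271/\omega$. Hence

$$R\le38\,\omega<24\,\omega_\rho,\qquad P(t)\ge e^{-1/5-74\,\omega t}\quad\text{for all }t . \tag{18}$$

The numerical value $9\omega_\rho$ was found for square pulses with an empirically corrected lightshift. Equation (18) covers every intensity, chirp, pulse train and decay rate, and needs no knowledge of the lightshift.

We can also compare with the unitary limit $K_u=\hbar\Lambda_D/m_r$. At zero range, Eq. (17) gives $K/K_u\le7.2/(\rho^{1/3}\Lambda_D)$. When $\Lambda_D$ is the size of the cloud, this ratio falls as $N^{-1/3}$, so the many-body limit is the stricter one for large condensates.

*Conclusion.*—The many-body rate limit does not depend on a square pulse or on the neglect of higher correlations. It follows from the short range of the reaction and the slow motion of the partners, as expressed by Eq. (7). For a minority atom in an ideal condensate, $\hbar\rho^{2/3}/m_r$ is the optimal rate up to a constant, and for pinned partners it is an upper limit at any ratio of densities.

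The constants are not claimed to be sharp. For two mobile species at comparable density, Eq. (7) remains exact, but the laser can then raise $\bar E$, and we have not bounded this energy independently of the pulse. In that regime the unconditional limit, Eq. (18), is proved only for the mean-field equations.

**References**

[1] J. L. Bohn and P. S. Julienne, Phys. Rev. A **60**, 414 (1999).

[2] J. Javanainen and M. Mackie, Phys. Rev. Lett. **88**, 090403 (2002).

[3] M. Mackie and P. Phou, arXiv:1006.2160.

[4] M. Junker *et al.*, Phys. Rev. Lett. **101**, 060406 (2008).

[5] C. Eigen *et al.*, Phys. Rev. Lett. **119**, 250404 (2017).

[6] J. Etrych, G. Martirosyan, A. Cao, C. J. Ho, Z. Hadzibabic, and C. Eigen, arXiv:2402.14816.

[7] T. Gasenzer, arXiv:cond-mat/0406629.

[8] P. Naidon, E. Tiesinga, and P. S. Julienne, Phys. Rev. Lett. **100**, 093001 (2008).

[9] R. Qi, Z.-Y. Shi, and H. Zhai, Phys. Rev. Lett. **126**, 240401 (2021).

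[10] M. Drescher, M. Salmhofer, and T. Enss, Phys. Rev. A **103**, 033317 (2021).

[11] R. Jastrow, Phys. Rev. **98**, 1479 (1955).

[12] C. Arenz, B. Russell, D. Burgarth, and H. Rabitz, New J. Phys. **19**, 103015 (2017); P. M. Poggi, arXiv:2002.11147.

[13] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[14] F. Chevy, Phys. Rev. A **74**, 063628 (2006); S. P. Rath and R. Schmidt, Phys. Rev. A **88**, 053632 (2013).

[15] L. C. Young, Acta Math. **67**, 251 (1936).

[16] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation* (Birkhäuser, 2005), Chap. 2.
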